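\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\re}{Re}

\title{An optimal loss function without spurious local minima\\
for arbitrary phase retrieval problems under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding $x$ from $m$ equations $|a_k^*x|^2=y_k$ in $n$ unknowns is NP-hard in general. For Gaussian $a_k$, there are loss functions without spurious local minima once $m\gtrsim n$. We determine what happens between these extremes. Take an arbitrary measurement matrix of norm $O(\sqrt m)$ and perturb each entry by a Gaussian of standard deviation $\sigma$. We prove that one explicit smooth loss on $n\times p$ matrices has no spurious local minima, for all real or complex signals at once, when $m\gtrsim n/\sigma^2$ and $p\gtrsim1/\sigma^2$. Both orders are optimal in the real case: no fixed, smooth, nondegenerate separable loss does with a smaller width $p$ or a smaller ratio $m/n$. With fewer than $cn/\sigma^2$ equations, PhaseLift and low-degree polynomial tests fail too. The same loss works with $m\gtrsim n$ and constant width for every centered log-concave distribution. For a completely arbitrary distribution, every second-order critical point of a normalized version predicts new amplitudes with mean relative error $O(p^{-1/2}+\sqrt{n/m})$.
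\end{abstract}

\section{Introduction}\label{sec:intro}
Detectors in crystallography and optical imaging record intensities and lose phases. This leads to the problem of recovering $x\in\F^n$, where $\F=\R$ or $\C$, from
\begin{equation}\label{eq:problem}
y_k=|a_k^*x|^2,\qquad k=1,\dots,m.
\end{equation}
The vectors $a_k$ are known, and $A$ denotes the matrix with rows $a_k^*$. For unrestricted $A$ the problem is NP-hard; see \cite{CC}.

For Gaussian $A$ it is well understood. The convex method PhaseLift \cite{CSV} looks for $X\succeq0$ with $a_k^*Xa_k=y_k$, and it succeeds when $m\gtrsim n$ \cite{CL}. This extends to matrices with independent sub-Gaussian entries, under conditions that exclude ambiguous signals \cite{KL,KS}. Stable identifiability from $O(n)$ equations holds for much more general distributions \cite{EM}, but it does not come with an efficient algorithm.

Nonconvex methods are cheaper, and their success is usually explained through the landscape of the loss. Sun, Qu and Wright \cite{SQW} showed that least squares on the intensities has no spurious local minima for $m\gtrsim n\log^3n$ Gaussian equations. Li, Cai and Wei \cite{LCW} reached $m\gtrsim n$ in the real case by redesigning the loss, and other designs followed; see for example \cite{CHLW}. McRae \cite{M1,M2} replaced the unknown vector by a matrix with $p$ columns. He gave deterministic inequalities for second-order critical points, and proved that the amplitude loss with constant $p$ is benign for $m\gtrsim n$ rows with independent sub-Gaussian entries. His framework has also been applied to coded diffraction patterns \cite{CJWX}.

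\subsection{Motivation and main result}
The sampling theorems for these landscapes concern particular random models. We ask how little randomness is enough, and which loss makes the best use of it. Smoothed analysis \cite{ST} makes the question precise. Let
\begin{equation}\label{eq:model}
a_k=\bar a_k+\sigma g_k,\qquad \|\bar A\|\le2\sqrt m,\qquad 0<\sigma\le1,
\end{equation}
where $\bar A$ is an arbitrary deterministic matrix and the $g_k$ are independent standard Gaussian vectors in $\F^n$. The norm bound only fixes the scale. The matrix $\bar A$ may encode a hard instance, or fail to determine the signal at all. Earlier smoothed analyses of factorized semidefinite programs, such as \cite{PJB}, perturb the cost matrix and take $p$ of order $\sqrt m$. They solve the relaxation, without showing that its solution is the signal.

We use the loss
\begin{equation}\label{eq:loss}
f(Z)=\sum_{k=1}^m\ell\big(\|Z^*a_k\|^2,y_k\big),\qquad Z\in\F^{n\times p},
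\end{equation}
with
\begin{equation}\label{eq:ell}
\ell(s,y)=s-y-2y\log\frac{s+y}{2y},\qquad \ell(s,0)=s.
\end{equation}
This is the Poisson deviance of $y$ from the midpoint $(s+y)/2$. It is nonnegative, vanishes only at $s=y$, and has no tuning parameter. The function $f$ is infinitely differentiable. We call $p$ the \emph{width}. A \emph{second-order critical point} has zero gradient and positive semidefinite Hessian. A local minimizer is \emph{spurious} if $ZZ^*\ne xx^*$.

\begin{theorem}[Main result]\label{thm:main}
There are absolute constants $C,c>0$ such that, in the model \eqref{eq:model} with $m\ge Cn/\sigma^2$, the following holds with probability at least $1-2e^{-cm}$. For every $x\in\F^n$ and every $p\ge C/\sigma^2$, each second-order critical point of $f$ satisfies $ZZ^*=xx^*$. Thus $f$ has no spurious local minima, and all its other critical points have a direction of negative curvature. Moreover, $xx^*$ is the only feasible point of PhaseLift.
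\end{theorem}

Another choice of $\ell$ cannot improve either requirement. Call $\ell\ge0$ \emph{admissible} if it is $C^2$ on $[0,\infty)\times(0,\infty)$ and, for some $K$,
\[
\ell(y,y)=0,\qquad \ell_{ss}(1,1)>0,\qquad \ell+|\ell_s|+s|\ell_{ss}|\le K(1+s+y)^K.
\]
Subscripts denote partial derivatives, and convexity is not required. Both \eqref{eq:ell} and $(s-y)^2$ are admissible.

\begin{theorem}[Optimality]\label{thm:lower}
Let $\F=\R$. There is an absolute constant $c\in(0,1/20]$ such that the following holds for every admissible $\ell$ and every $\sigma\le\sigma_0(\ell)$. In each case below there are $\bar A$ as in \eqref{eq:model} and a unit vector $x$ for which \eqref{eq:loss} has a spurious local minimizer with probability at least $0.9$:
\begin{itemize}
\item[(a)] $p\le1/(20\sigma^2)$, $n>p$, and all sufficiently large $m$;
\item[(b)] $n=\lfloor c/\sigma^2\rfloor+1$, $m=(n-1)(n-2)/2$, and $p\ge n-1$;
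\item[(c)] all sufficiently large $n$, $m=\lfloor cn/\sigma^2\rfloor$, and $p\ge\sqrt{2m}$.
\end{itemize}
In (b) and (c) the minimizer fits all the data exactly and satisfies $Z^\top x=0$, so PhaseLift fails as well.
\end{theorem}

By (a), no number of equations compensates for a small width. In particular the usual choice $p=1$ is ruled out. In the dimension of (b), where $m\asymp n/\sigma^2$, cases (a) and (b) together cover every width. Hence no admissible loss, of any width, has a guarantee for all $m\ge\alpha n$ unless $\alpha\gtrsim\sigma^{-2}$. Case (c) shows that the sampling condition of Theorem~\ref{thm:main} remains sharp as $n\to\infty$.

\subsection{An illustration}
The following heuristic explains the scale $\sigma^{-2}$. Let $\bar a=(\pm1,\sqrt p\,\theta)$, with $\theta$ uniform on the unit sphere of $\R^p$, and let $x=e_1$. The matrices $xx^\top$ and $\diag(0,I_p/p)$ give the same intensities, and after the perturbation their intensities differ by about $\sigma$. To leave the second matrix without raising its rank, one must tilt a column towards $x$. A tilt of size $t$ gains about $\sigma^2t^2$, and it costs about $t^2/p$ through the cross term. So the wrong matrix is a trap until $p$ is of order $\sigma^{-2}$.

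\subsection{Organization and notation}
Section~\ref{sec:results} states the general results behind Theorem~\ref{thm:main} and their other consequences. The theorems are proved in Section~\ref{sec:proofs}, and the lemmas used there in Section~\ref{sec:lemmas}. Section~\ref{sec:conclusion} discusses what remains open.

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms. For a matrix or column vector $M$, the vector of its row norms is $|M|$. The letters $C,c$ and the symbols $\lesssim,\gtrsim$ refer to positive absolute constants. The $\eps_k$ are independent random signs.

\section{Geometric landscape of the loss function}\label{sec:results}
The landscape is controlled by the \emph{margin}
\[
L(A)=\inf\big\{\,\big\||Au|-|AV|\big\|:\ \|u\|=1,\ V^*u=0\,\big\},
\]
where $V$ has any number of columns. Taking $V=0$ shows that $L(A)$ is at most the least singular value of $A$.

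\begin{theorem}\label{thm:det}
Suppose $L(A)>0$ and put $\kappa=\|A\|^2/L(A)^2$. Then, for every $x$, the matrix $xx^*$ is the only feasible point of PhaseLift. If $p>9\kappa$, every second-order critical point of $f$ satisfies $ZZ^*=xx^*$.

If the data are noisy, with $\sqrt{y_k}=|a_k^*x|+\xi_k$, and $p\ge36\kappa$, then every second-order critical point satisfies
\[
\|A(ZZ^*-xx^*)A^*\|_*\lesssim\kappa\,\|\xi\|\big(\|Ax\|+\|\xi\|\big).
\]
\end{theorem}

\begin{theorem}\label{thm:sample}
Let $a_1,\dots,a_m$ be independent, with $\frac1m\sum_k\E a_ka_k^*\preceq I$. Let $\delta,q\in(0,1]$, and suppose that
\begin{equation}\label{eq:sep}
\frac1m\sum_{k=1}^m\P\Big(\big||a_k^*u|-\|V^*a_k\|\big|\ge\delta\Big)\ge q
\qquad\text{whenever }\|u\|=1,\ V^*u=0.
\end{equation}
If $m\ge Cn/(\delta^2q^4)$, then $L(A)\ge\delta q^2\sqrt m/28$ with probability at least $1-e^{-mq^2/32}$.
\end{theorem}

Call a random vector $a$ \emph{$\sigma$-smooth} if the laws of $a$ and $a+h$ are within total variation distance $1/8$ whenever $\|h\|\le\sigma$. This requires no symmetry and no independence of coordinates.

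\begin{theorem}\label{thm:examples}
(i) Let $a_1,\dots,a_m$ be independent and $\sigma$-smooth, with $\sigma\le1$ and $\frac1m\sum_k\E a_ka_k^*\preceq I$. If $m\ge Cn/\sigma^2$, then $L(A)\gtrsim\sigma\sqrt m$ with probability at least $1-e^{-cm}$.

(ii) Let $a_1,\dots,a_m$ be independent samples from a centered log-concave distribution on $\R^n$ with any invertible covariance, and let $m\ge Cn$. With probability at least $1-2e^{-c\sqrt n}$, for all $x$ and all $p\ge C$, every second-order critical point of $f$ satisfies $ZZ^\top=xx^\top$.
\end{theorem}

Without assumptions on the distribution, $x$ need not be identifiable. The intensities it produces can still be learned. Let $W$ be the subspace of vectors orthogonal to every $a_k$ with $y_k=0$. On matrices with $p$ columns in $W$, define
\[
f_0(Z)=\sum_{k:\,y_k>0}\ell\big(\|Z^*a_k\|^2/y_k,\,1\big).
\]

\begin{theorem}\label{thm:free}
Let $a,a_1,\dots,a_m$ be independent samples from an arbitrary distribution on $\F^n$, and fix $x$. With probability at least $1-e^{-n}$, for every $p$, every second-order critical point of $f_0$ satisfies
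\[
\E_a\frac{\big|\|Z^*a\|-|a^*x|\big|}{\|Z^*a\|+|a^*x|}\lesssim\frac1{\sqrt p}+\sqrt{\frac nm},
\]
where $0/0=0$.
\end{theorem}

The last theorem suggests that the barrier $n/\sigma^2$ is not special to loss functions. Under $\P$, let $x$ be uniform on the unit sphere of $\R^n$, and let $\bar a_k=\eps_kx+\bar w_k$ with independent $\bar w_k\sim\N(0,I-xx^\top)$. Form $a_k=\bar a_k+\sigma g_k$ and $y_k=(a_k^\top x)^2$. Under $\Q$, let $y$ have the same law, and let the $a_k\sim\N(0,(1+\sigma^2)I)$ be independent of each other and of $y$.

\begin{theorem}\label{thm:ld}
Let $\delta\le1/110$ and $n\le m\le\delta n/\sigma^2$. Let $\Phi(A,y)$ be a polynomial in $A$ of degree at most $\delta^2n^2/m$, whose coefficients are square-integrable functions of $y$. Then
\[
|\E_\P\Phi-\E_\Q\Phi|\le11\sqrt{\delta\operatorname{Var}_\Q\Phi}.
\]
\end{theorem}

For $m>n$ the equations are almost surely unsolvable under $\Q$, so a solver would distinguish the two laws. The theorem says that polynomials of degree $\delta\sigma^2n$ do not separate them. This is evidence about noise-tolerant algorithms, and it is not a proof of hardness. Lattice methods can beat such bounds on exact real data \cite{ZSWB}.

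\section{Proofs for Sections~\ref{sec:intro} and~\ref{sec:results}}\label{sec:proofs}
\subsection{Technical lemmas}
We need four lemmas, which are proved in Section~\ref{sec:lemmas}. The first is McRae's second-order argument \cite[Lemma~1]{M2}, specialized to \eqref{eq:ell}.

\begin{lemma}\label{lem:second}
Let $Z$ be a second-order critical point of $f$ for arbitrary data $y_k\ge0$, and put $s_k=\|Z^*a_k\|^2$. If $x-h\in\range Z$, then
\[
\sum_k\ell_s(s_k,y_k)\big(s_k-|a_k^*x|^2\big)\le\|Ah\|^2/p.
\]
\end{lemma}

The second reduces all pairs $(x,Z)$ to orthogonal pairs. For two vectors, a reduction of this kind is in \cite{AAFG}. The use of matrices with one positive eigenvalue is familiar from quantum tomography \cite{Chen}.

\begin{lemma}\label{lem:orth}
Suppose $L(A)>0$. For all $x$ and $Z$, with $H=xx^*-ZZ^*$,
\begin{align}
\big\||AZ|-|Ax|\big\|&\ge\tfrac13L(A)\,\dist(x,\range Z),\label{eq:orth1}\\
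\|AHA^*\|_*&\le3\kappa\sum_k|a_k^*Ha_k|.\label{eq:orth2}
\end{align}
\end{lemma}

The third uses random hyperplane rounding, as in \cite{GW}, to obtain a bound that does not depend on the width. For $\beta\ge0$, let $\theta_Z(a,\beta)\in[0,\pi/2]$ be the polar angle of the point $(\beta,\|Z^*a\|)$, with angle $0$ at the origin.

\begin{lemma}\label{lem:round}
For any $a_k\in\F^n$ and $\beta_k\ge0$, with the supremum over matrices of all widths,
\[
\E_\eps\sup_Z\Big|\sum_{k=1}^m\eps_k\theta_Z(a_k,\beta_k)\Big|\lesssim\sqrt{mn}.
\]
\end{lemma}

The fourth adapts the identity perturbation method from ellipsoid fitting \cite{PTVW,KD}.

\begin{lemma}\label{lem:fit}
There is an absolute constant $\eta_0>0$ with the following property. Fix $\alpha$, let $m\le\alpha N$, and let $u_1,\dots,u_m$ be independent and uniform on the unit sphere of $\R^N$. Let $\lambda\in\R^m$ satisfy $\|\lambda\|_\infty\le\eta_0$ and $\|\lambda\|\le\eta_0\sqrt N$. With probability tending to one as $N\to\infty$, uniformly in $m$ and $\lambda$, there is a symmetric $E$ with $\|E\|\le1/2$ and $u_k^\top Eu_k=\lambda_k$ for all $k$.
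\end{lemma}

\subsection{Proof of Theorem~\ref{thm:det}}
Put $R=\||AZ|-|Ax|\|$. If $R=0$, then \eqref{eq:orth2} and the injectivity of $A$ give $ZZ^*=xx^*$. This proves the claim about PhaseLift.

Now let $Z$ be a second-order critical point, and let $h$ be the component of $x$ orthogonal to $\range Z$. By \eqref{eq:orth1}, $\|Ah\|^2\le9\kappa R^2$. Define
\begin{equation}\label{eq:D}
D=\sum_k\ell_s(s_k,y_k)(s_k-y_k)=\sum_k\frac{(s_k-y_k)^2}{s_k+y_k}\ge\sum_k\big(\sqrt{s_k}-\sqrt{y_k}\big)^2.
\end{equation}
Without noise, Lemma~\ref{lem:second} gives $R^2\le D\le9\kappa R^2/p$. So $R=0$ when $p>9\kappa$.

With noise we have $\big|y_k-|a_k^*x|^2\big|\le2\sqrt{y_k}|\xi_k|+\xi_k^2$. Also $|\ell_s|\le1$ and $\sum_ky_k\ell_s(s_k,y_k)^2\le D$. For $p\ge36\kappa$, Lemma~\ref{lem:second} and the Cauchy--Schwarz inequality yield
\[
D-2\sqrt D\,\|\xi\|-\|\xi\|^2\le R^2/4,
\]
and so $\sqrt D\le(1+\sqrt2)\|\xi\|+R/2$. Since $R\le\sqrt D+\|\xi\|$, we get $R\le7\|\xi\|$. Finally, $\sum_k|a_k^*Ha_k|\le R(2\|Ax\|+R)$, and \eqref{eq:orth2} applies.\qed

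\subsection{Proof of Theorem~\ref{thm:sample}}
We follow the small-ball method \cite{Men}. Put $\eta=\delta q/7$. For a unit vector $u$ and a matrix $V$ with $V^*u=0$, let
\[
\phi_{u,V}(a)=\min\big\{\big|\arctan|a^*u|-\arctan\|V^*a\|\big|,\ \eta\big\}.
\]
Let $K=\sqrt{2/q}$. By Markov's inequality, the average of $\P(|a_k^*u|>K)$ is at most $q/2$. If $|a_k^*u|\le K$ and the event in \eqref{eq:sep} occurs, the two arctangents differ by at least $\delta/(1+(K+1)^2)\ge\eta$. Hence
\[
\frac1m\sum_k\E\phi_{u,V}(a_k)\ge\eta q/2.
\]
The difference of the arctangents is $\theta_u(a,1)-\theta_V(a,1)$. Apply Lemma~\ref{lem:round} to both terms, and then Lemma~\ref{lem:emp}(ii) with $t=q/8$. With probability at least $1-e^{-mq^2/32}$, for all such $u$ and $V$,
\[
\frac1m\sum_k\phi_{u,V}(a_k)\ge\frac{\eta q}2-C\sqrt{\frac nm}-\frac{\eta q}8\ge\frac{\eta q}4=\frac{\delta q^2}{28}.
\]
Because $\arctan$ is $1$-Lipschitz, the left side is at most $m^{-1/2}\||Au|-|AV|\|$.\qed

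\subsection{Proofs of Theorems~\ref{thm:examples} and~\ref{thm:main}}
\paragraph{Smooth distributions.} Fix $u,V$ as in \eqref{eq:sep}, put $\delta=\sigma/32$, and let
\[
\mathcal B=\big\{a:\ \big||a^*u|-\|V^*a\|\big|<\delta\big\}.
\]
Let $\zeta$ be uniform on $\{\zeta\in\F:|\zeta|\le\sigma\}$ and independent of $a_k$. By smoothness,
\[
\P(a_k\in\mathcal B)\le1/8+\P(a_k+\zeta u\in\mathcal B).
\]
The shift does not change $V^*a_k$. Given $a_k$, the last event therefore confines $\zeta$ to two intervals of length $2\delta$ if $\F=\R$, and to an annulus of width at most $2\delta$ if $\F=\C$. Any circle meets a disc of radius $\sigma$ in length at most $2\pi\sigma$. In both cases the probability is at most $4\delta/\sigma=1/8$. So \eqref{eq:sep} holds with $q=3/4$, which proves (i).

\paragraph{The main result.} Translating $\sigma g_k$ by $h$ changes its law by at most $\|h\|/(\sigma\sqrt\pi)$ in total variation. So the vectors \eqref{eq:model} are $(\sigma/5)$-smooth. Their average second moment is at most $5I$. Part (i), applied to $A/\sqrt5$, gives $L(A)\gtrsim\sigma\sqrt m$. By Lemma~\ref{lem:facts}(i), $\|A\|\lesssim\sqrt m$ with probability at least $1-e^{-cm}$. Thus $\kappa\lesssim\sigma^{-2}$, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:det}.

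\paragraph{Log-concave distributions.} An invertible linear change of the $a_k$ only reparametrizes $f$, so we may assume that $a$ is isotropic. By Theorems~\ref{thm:det} and~\ref{thm:sample} and Lemma~\ref{lem:facts}(iii), it suffices to prove \eqref{eq:sep} with absolute constants. We use the density bounds of Lemma~\ref{lem:facts}(ii), which settle the case $V=0$ at once. Otherwise, let $V$ have nonzero singular values $\mu_1\ge\mu_2\ge\cdots$ and left singular vectors $v_j\perp u$. Put $\tau^2=\sum_{j\ge2}\mu_j^2$.

The pair $(a^\top u,a^\top v_1)$ has bounded density, and $\P(|a^\top v_1|>2)\le1/4$. Hence, for an absolute $\delta_0>0$,
\[
\P\big(\big||a^\top u|-\mu_1|a^\top v_1|\big|<2\delta_0\big)\le1/2.
\]
The difference $\|V^\top a\|-\mu_1|a^\top v_1|$ has second moment at most $\tau^2$. If $\tau\le\delta_0/2$, it exceeds $\delta_0$ with probability at most $1/4$, and \eqref{eq:sep} holds with $\delta=\delta_0$ and $q=1/4$.

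Suppose $\tau>\delta_0/2$. Let $z=\sum_{j\text{ odd}}\eps_j\mu_jv_j$ and $z'=\sum_{j\text{ even}}\eps_j\mu_jv_j$. These vectors are orthogonal and have norm at least $\tau/\sqrt2$. Also $\E_\eps[(a^\top z)^2+(a^\top z')^2]=\|V^\top a\|^2$. Markov's inequality in the signs and the density bound give
\[
\P(\|V^\top a\|\le2\delta)\le2\,\P\big((a^\top z)^2+(a^\top z')^2\le8\delta^2\big)\lesssim\delta^2/\delta_0^2.
\]
On the other hand, $\P(|a^\top u|\le\delta)\gtrsim\delta$ for small $\delta$. So \eqref{eq:sep} holds for a small absolute $\delta$, with $q\gtrsim\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:free}}
Write $r=\|Z^*a\|$, $b=|a^*x|$ and $\psi_Z(a)=|\theta_Z(a,b)-\theta_x(a,b)|$. If $b>0$, then $\psi_Z\le\pi/4$ and $\tan\psi_Z=|r-b|/(r+b)$. If $b=0$, then $\psi_Z$ is $\pi/2$ for $r>0$ and $0$ for $r=0$. In all cases
\[
\frac{|r-b|}{r+b}\le\frac4\pi\psi_Z(a).
\]
Note that $x\in W$. Apply Lemma~\ref{lem:second} inside $W$, with rows $a_k^*/\sqrt{y_k}$, data $1$, and $h=x$. Together with \eqref{eq:D}, it gives $\sum_{y_k>0}(r_k/b_k-1)^2\le m/p$. We have $\psi_Z(a_k)\le|r_k/b_k-1|$ when $y_k>0$, and $\psi_Z(a_k)=0$ otherwise. So the sample mean of $\psi_Z$ is at most $p^{-1/2}$.

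Now use Lemma~\ref{lem:round} with $\beta_k=|a_k^*x|$, and Lemma~\ref{lem:emp}(ii) with $t=\sqrt{n/m}$. With probability at least $1-e^{-n}$, for all $Z$ at once, $\E_a\psi_Z$ exceeds the sample mean by at most $C\sqrt{n/m}$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Throughout, $x=e_1$. In (a) and (c) we draw $\bar A$ at random. We show that the norm bound and the conclusion hold with probability tending to one, and a deterministic $\bar A$ then exists by averaging.

\paragraph{Proof of (a).} Let the $\bar a_k$ be independent copies of $(\eps,\sqrt p\,\theta,0)$, where $\theta$ is uniform on the unit sphere of $\R^p$. Then $\|\bar A\|^2/m\to1$ as $m\to\infty$. In this proof $a_{(j)}$ is the $j$th coordinate of a perturbed vector $a$. Put
\[
w=(a_{(2)},\dots,a_{(p+1)})^\top,\qquad \nu=\|w\|^2/p,\qquad y=a_{(1)}^2.
\]
We study $F(Z)=\E\,\ell(\|Z^\top a\|^2,y)$, which is $C^2$ by the growth condition, at
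\[
Z_t=\sqrt{t/p}\,[e_2,\dots,e_{p+1}],\qquad |t-1|\le4\sigma.
\]
There $s=\|Z_t^\top a\|^2=t\nu$. The estimates below hold as $\sigma\to0$, uniformly in $p$, $n$ and $t$.

With independent standard Gaussians $g\in\R$ and $g'\in\R^p$,
\[
y-1=2\sigma\eps g+\sigma^2g^2,\qquad \nu-1=2\sigma\theta^\top g'/\sqrt p+\sigma^2\|g'\|^2/p.
\]
So every moment of $(y-1)/\sigma$ and $(\nu-1)/\sigma$ is bounded. For small $\sigma$, the $L^2$ norms of $\nu-y$ and $\nu-1$ are at most $2.9\sigma$, and that of $s-y$ is at most $7\sigma$.

Scale $\ell$ so that $\ell_{ss}(1,1)=1$, and choose a square centered at $(1,1)$ on which $0.9\le\ell_{ss}\le1.1$. Since $\ell_s(y,y)=0$, on this square $\ell_s=\omega(s-y)$ with $0.9\le\omega\le1.1$. Outside the square, any polynomially bounded function of $(s,y)$ contributes $O(\sigma^j)$ to an expectation, for every fixed $j$.

Write $s-y=(t-1)\nu+(\nu-y)$. As $0.9\cdot4>1.1\cdot2.9$, the continuous function $t\mapsto\E[\ell_s\nu]$ is positive at $1+4\sigma$ and negative at $1-4\sigma$. Fix a zero $t$. Then
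\begin{equation}\label{eq:small}
|\E[\ell_sy]|=|\E[\ell_s(y-\nu)]|\le23\sigma^2,\qquad
|\E\ell_s|=|\E[\ell_s(1-\nu)]|\le23\sigma^2.
\end{equation}
Let $J=\{1,p+2,\dots,n\}$. The law of $a$ and the values $(s,y)$ are invariant under rotations of $w$ and under a sign change of any $a_{(j)}$ with $j\in J$. Hence $\E[\ell_sww^\top]=\E[\ell_s\nu]I=0$ and $\E[\ell_sa_{(j)}w]=0$. So $\nabla F(Z_t)=0$.

Let $U$ have rows $u_j^\top$ for $j\in J$, and let $M$ be its remaining $p\times p$ block. By \eqref{eq:hess} and the same symmetries,
\[
\nabla^2F(Z_t)[U,U]=\sum_{j\in J}c_j\|u_j\|^2+\frac{4t}p\E\big[\ell_{ss}(w^\top Mw)^2\big],
\qquad c_j=\E\Big[\Big(2\ell_s+\frac4ps\ell_{ss}\Big)a_{(j)}^2\Big].
\]
By \eqref{eq:small}, $c_1\ge-46\sigma^2+3.5/p>0$. For $j>p+1$ the coordinate $a_{(j)}$ is independent of $(s,y)$, so the same bound holds for $c_j/\sigma^2$. Now let $M$ be symmetric with $\|M\|_F=1$. Conditioning on $\theta$ gives $\E(w^\top Mw)^2\ge2\sigma^4$. Also $(w^\top Mw)^2\le p^2\nu^2\le\sigma^{-4}\nu^2$, so the contribution from outside the square is $o(\sigma^4)$. The last term of the Hessian is therefore positive.

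Thus the Hessian is positive definite on the subspace $\mathcal S$ of matrices whose $p\times p$ block is symmetric. Choose a closed ball around $Z_t$ in $\mathcal S$ on which this block is positive definite, and on whose boundary $F>F(Z_t)$. By the uniform law of large numbers, with probability tending to one the minimum of $f$ over the ball is attained at an interior point $\widehat Z$. By the polar decomposition, every matrix near $\widehat Z$ has the form $Z'O$, with $O$ orthogonal and $Z'\in\mathcal S$ near $\widehat Z$. Since $f(Z'O)=f(Z')$, the point $\widehat Z$ is a local minimizer in $\R^{n\times p}$. It is spurious because its block is nonzero.

\paragraph{Proof of (b).} Let $d=n-1\ge2$ and $\gamma=\sigma\sqrt d\le\sqrt c$. Index the equations by pairs $i<j\le d$, and take
\[
\bar a_{ij}=(1,\bar w_{ij}),\qquad \bar w_{ij}=\sqrt{d/2}\,(e_i-e_j)\in\R^d.
\]
The matrix $\bar W$ with rows $\bar w_{ij}^\top$ has $\|\bar W\|^2=d^2/2$, so $\|\bar A\|^2\le3m$. After the perturbation, $y_{ij}=(1+\sigma\xi_{ij})^2$ and $w_{ij}=\bar w_{ij}+\sigma g_{ij}$, with independent standard Gaussian $\xi_{ij}\in\R$ and $g_{ij}\in\R^d$.

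We look for a symmetric $E$ with zero diagonal such that $w_{ij}^\top(I+E)w_{ij}/d=y_{ij}$. Since $\bar w_{ij}^\top E\bar w_{ij}=-dE_{ij}$, this is the linear equation $E=R+R'+TE$ on such matrices, where
\[
R_{ij}=1-y_{ij},\qquad R'_{ij}=\frac{\|w_{ij}\|^2}d-1,\qquad
(TE)_{ij}=\frac{2\sigma\bar w_{ij}^\top Eg_{ij}+\sigma^2g_{ij}^\top Eg_{ij}}d.
\]
Let $G$ have rows $g_{ij}^\top$. As an operator for the Frobenius norm,
\[
\|T\|\le\frac{\sqrt2}d\big(2\sigma\|\bar W\|+\sigma^2\|G\|\big)\max_{i<j}\|g_{ij}\|,
\]
so $\E\|T\|\lesssim\gamma$. The matrix $R$ has entries $-2\sigma\xi_{ij}-\sigma^2\xi_{ij}^2$, so $\E\|R\|\lesssim\sigma\sqrt d+\sigma^2d\lesssim\gamma$. Next, $\E\|R'\|_F^2\lesssim d^2(\sigma^2/d+\sigma^4)\lesssim\gamma^2$. Finally, $R$ is traceless and independent of $G$, which gives
\[
\E\|TR\|_F^2=\frac2{d^2}\sum_{i<j}\E\big[4\sigma^2\|R\bar w_{ij}\|^2+2\sigma^4\|R\|_F^2\big]
\lesssim\sigma^2\E\|R\|_F^2\lesssim\gamma^4.
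\]
For small $c$, Markov's inequality shows that $\|T\|$, $\|R\|$, $\|R'\|_F$ and $\|TR\|_F$ are all at most $1/6$ with probability at least $0.9$. The solution
\[
E=R+(I-T)^{-1}(R'+TR)
\]
then has $\|E\|<1$. Put a zero row above $((I+E)/d)^{1/2}$ and add $p-d$ zero columns. The resulting $Z$ has $f(Z)=0$ and $Z^\top x=0$.

\paragraph{Proof of (c).} Fix $\sigma$ and let $n\to\infty$. All statements below hold with probability tending to one. Take $\bar a_k=(\eps_k,\bar w_k)$ with $\bar w_k\sim\N(0,I_{n-1})$. For small $\sigma$ we have $m\ge4n$, and so $\|\bar A\|\le2\sqrt m$. After rescaling, the last $n-1$ coordinates of $a_k$ form a standard Gaussian vector $w_k$, independent of $y$. By Lemma~\ref{lem:facts}(iv), it suffices to find $X\succeq0$ with $w_k^\top Xw_k=y_k$ for all $k$.

We first fit the outliers $B=\{k:|y_k-1|>\eta_0/2\}$. Since $\E[(1+y_k)\mathbf 1_{k\in B}]\lesssim\sigma^4$, the law of large numbers gives $\sum_{k\in B}(1+y_k)\le n/50$ for small $\sigma$. Let $W_B$ have rows $w_k^\top$ for $k\in B$. Its pseudoinverse satisfies $\|W_B^+\|^2\le2/n$. So
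\[
X_1=W_B^+\diag(y_k)_{k\in B}(W_B^+)^\top\succeq0
\]
fits the equations in $B$, and it has $\tr X_1\le1/25$ and $\|X_1\|_F^2=O(1/n)$. By Bernstein's inequality, $w_k^\top X_1w_k=\tr X_1+o(1)$ uniformly over $k\notin B$.

Let $N=\dim\ker W_B\ge0.97n$, and let $v_k$ be the projection of $w_k$ onto $\ker W_B$. With $\tau=1-\tr X_1$, put
\[
\lambda_k=\frac{N(y_k-w_k^\top X_1w_k)}{\|v_k\|^2}-\tau=y_k-1+o(1),\qquad k\notin B.
\]
Then $\|\lambda\|_\infty\le\eta_0$, and $\|\lambda\|\le3\sigma\sqrt m\le\eta_0\sqrt N$ if $c$ is small. Given $y$ and $W_B$, the directions $v_k/\|v_k\|$ for $k\notin B$ are independent, uniform, and independent of $\lambda$. Lemma~\ref{lem:fit} provides a matrix $E$ on $\ker W_B$. Let $X_2=(\tau I+E)/N$ on that subspace, extended by zero. Then $X=X_1+X_2\succeq0$ fits every equation.\qed

\subsection{Proof of Theorem~\ref{thm:ld}}
The instance is a perturbed form of the planted Boolean vector problem \cite{MW,ZSWB}, and we use the standard Hermite calculation \cite{KWB}. Rescale the $a_k$ by $(1+\sigma^2)^{-1/2}$. Under $\P$, the variable $t=a_k^\top x$ has the symmetric law of $(\eps+\sigma g)/\sqrt{1+\sigma^2}$, and $y_k$ reveals $|t|$. The rest of $a_k$ is standard Gaussian, and $y$ is independent of $x$.

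Let $h_j$ and $H_\alpha$ be the orthonormal Hermite polynomials in one and several variables. Expanding $\Phi$ in the $H_\alpha(A)$ and using the Cauchy--Schwarz inequality gives
\[
|\E_\P\Phi-\E_\Q\Phi|^2\le\Lambda\operatorname{Var}_\Q\Phi,\qquad
\Lambda=\sum_{1\le|\alpha|\le\delta^2n^2/m}\E_y\big(\E_\P[H_\alpha(A)\mid y]\big)^2.
\]
For one row and two signals $x,x'$, the sum
\[
\sum_{|\alpha|=j}\E[H_\alpha(a_k)\mid y_k,x]\,\E[H_\alpha(a_k)\mid y_k,x']
\]
equals $h_j(t)^2(x^\top x')^j$ for even $j$, and $0$ for odd $j$. Write $[z^i]$ for coefficient extraction, and let $x'$ be an independent copy of $x$. Multiplying over the rows gives
\[
\Lambda=\sum_{1\le i\le\delta^2n^2/(2m)}\E(x^\top x')^{2i}\,[z^i]K(z)^m,\qquad
K(z)=1+\sum_{i\ge1}\E h_{2i}(t)^2z^i.
\]
Here $\E(x^\top x')^{2i}\le(2i-1)!!/n^i\le(i/n)^i$ and $\E h_2(t)^2=\operatorname{Var}(t^2)/2\le2\sigma^2$. Cram\'er's inequality $|h_j(t)|\le e^{t^2/4}$ gives $\E h_j(t)^2\le\sqrt{e(1+\sigma^2)}\le2$, because $\sigma^2\le\delta$. Hence $K(z)\le\exp(2\sigma^2z+4z^2)$ for $0\le z\le1/2$.

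The coefficients of $K$ are nonnegative, so $[z^i]K(z)^m\le z_i^{-i}K(z_i)^m$ with $z_i=i/(\delta n)\le1/2$. The hypotheses give $2m\sigma^2z_i\le2i$ and $4mz_i^2\le2i$. Therefore $\Lambda\le\sum_{i\ge1}(e^4\delta)^i\le110\delta$.\qed

\section{Proofs of technical lemmas}\label{sec:lemmas}
\subsection{Proof of Lemma~\ref{lem:second}}
Let $S=\sum_k\ell_s(s_k,y_k)a_ka_k^*$, so that $SZ=0$. Put $U=he_j^\top$ in \eqref{eq:hess} and sum over $j\le p$. Since $0\le s\ell_{ss}\le1/2$,
\[
0\le2p\,h^*Sh+4\sum_k\ell_{ss}(s_k,y_k)\,s_k|a_k^*h|^2\le2p\,h^*Sh+2\|Ah\|^2.
\]
Using $SZ=0$ again,
\[
h^*Sh=x^*Sx-\tr(Z^*SZ)=\sum_k\ell_s(s_k,y_k)\big(|a_k^*x|^2-s_k\big).
\]
The two displays give the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:orth}}
The form $H$ is nonpositive on $x^\perp$, so it has at most one positive eigenvalue. Its spectral decomposition gives $H=uu^*-VV^*$ with $V^*u=0$, where $u$ may be zero. For a row $a^*$ of $A$, write
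\[
b=|a^*x|,\qquad r=\|Z^*a\|,\qquad b'=|a^*u|,\qquad r'=\|V^*a\|.
\]
Then
\begin{equation}\label{eq:id}
|r^2-b^2|=|a^*Ha|=|r'-b'|(r'+b')\ge(r'-b')^2.
\end{equation}
Summing over the rows gives $\sum_k|a_k^*Ha_k|\ge L(A)^2\|u\|^2$. Therefore
\[
\|AHA^*\|_*\le\|Au\|^2+\|AV\|_F^2=2\|Au\|^2-\sum_ka_k^*Ha_k\le(2\kappa+1)\sum_k|a_k^*Ha_k|.
\]
As $\kappa\ge1$, this proves \eqref{eq:orth2}.

For \eqref{eq:orth1}, assume that $d=\dist(x,\range Z)>0$. Let $v$ be the unit vector along the component of $x$ orthogonal to $\range Z$. Then $Hv=dx$, and
\[
d^2=v^*Hv=|u^*v|^2-\|V^*v\|^2.
\]
So $d\le\|u\|$ and $\|V^*v\|\le\|u\|$. It follows that $db=|a^*Hv|\le\|u\|(b'+r')$. With $\rho=d|r'-b'|/\|u\|$, equation \eqref{eq:id} now gives
\[
|r^2-b^2|\ge\rho\max\{b,\rho\}.
\]
If $|r-b|<\rho/3$, then $|r^2-b^2|<(\rho/3)(2b+\rho/3)$, which contradicts this bound. Thus $|r-b|\ge\rho/3$ in every row, and
\[
\big\||AZ|-|Ax|\big\|\ge\frac d{3\|u\|}\big\||Au|-|AV|\big\|\ge\frac{d\,L(A)}3.
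\]
This is \eqref{eq:orth1}.\qed

\subsection{Proof of Lemma~\ref{lem:round}}
Let $w_0\sim\N(0,1)$. Independently, let $w\in\F^p$ have independent $\N(0,1)$ real coordinates, counting imaginary parts if $\F=\C$. Then $\re(a^*Zw)\sim\N(0,\|Z^*a\|^2)$. Rotation invariance in the plane gives
\[
\theta_Z(a,\beta)=\pi\,\P\big(\re(a^*Zw)>\beta|w_0|\big),
\]
also when $\beta$ or $Z^*a$ vanishes. An average is at most a supremum, so for every choice of signs
\[
\sup_Z\Big|\sum_k\eps_k\theta_Z(a_k,\beta_k)\Big|
\le\pi\sup_{z\in\F^n,\,t\in\R}\Big|\sum_k\eps_k\mathbf 1\{\re(a_k^*z)>t\beta_k\}\Big|.
\]
These are half-spaces through the origin in real dimension at most $2n+1$. Their VC dimension is at most $2n+1$, and Lemma~\ref{lem:emp}(i) applies.\qed

\subsection{Proof of Lemma~\ref{lem:fit}}
Constants in $O(\cdot)$ may depend on $\alpha$. Put $Q_k=u_ku_k^\top-I/N$, and define $\Delta$ by $(I+\Delta)_{ij}=u_i^\top Q_ju_i$. We take $E=\sum_k\mu_kQ_k$ with $\mu=(I+\Delta)^{-1}\lambda$, which solves the equations whenever the inverse exists.

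For a fixed unit vector $v$, the variables $v^\top Q_kv$ are independent and centered, with sub-exponential norm at most $C/N$. Bernstein's inequality and a $1/4$-net of size $9^N$ show that $\|\sum_k\lambda_kQ_k\|\le1/4$ with probability $1-o(1)$, if $\eta_0$ is small. The same inequality, conditioned on each $u_i$, gives $\|\Delta\lambda\|_\infty=O(N^{-1/2}\log N)$ with probability $1-o(1)$. Hence $\|\Delta\lambda\|=O(\log N)$.

For $i\ne j$, condition on $u_i$ and $u_j$. The products $\Delta_{il}\Delta_{lj}$ with $l\ne i,j$ are then independent, with mean $2\Delta_{ij}/(N(N+2))$ and second moment $O(N^{-4})$. Also $\Delta_{ii}=-1/N$. It follows that
\[
\E(\Delta^2)_{ij}^2=O(N^{-3}),\qquad \E(\Delta^2)_{ii}^2=O(N^{-2}).
\]
So $\E\|\Delta\|^4\le\E\|\Delta^2\|_F^2=O(1/N)$, and $\|\Delta\|\le N^{-1/5}$ with probability $1-o(1)$. The identity
\[
\mu-\lambda=-\Delta\lambda+\Delta(I+\Delta)^{-1}\Delta\lambda
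\]
now gives $\|\mu-\lambda\|_\infty=o(1)$. By Lemma~\ref{lem:facts}(i), $\|\sum_ku_ku_k^\top\|=O(1)$ with probability $1-o(1)$. Consequently
\[
\|E\|\le\frac14+\|\mu-\lambda\|_\infty\Big(\Big\|\sum_ku_ku_k^\top\Big\|+\alpha\Big)\le\frac12
\]
for large $N$.\qed

\section{Conclusion and outlook}\label{sec:conclusion}
A perturbation of relative size $\sigma$ removes all spurious local minima from any system of the form \eqref{eq:problem}, provided the oversampling ratio and the width are at least $C\sigma^{-2}$. Among admissible losses, \eqref{eq:ell} is optimal in both respects up to constants.

The results have some limits. The lower bounds are proved over $\R$. The bound on the width concerns a fixed function $\ell(s,y)$, so it does not cover losses that depend on $\sigma$ or, like that of \cite{LCW}, on the norm of the iterate. For very large $n$ and widths between $\sigma^{-2}$ and $\sqrt{2m}$, Theorem~\ref{thm:ld} gives evidence that $n/\sigma^2$ equations are needed, but we have not constructed spurious minimizers there. Finally, the perturbation in \eqref{eq:model} is dense. It would be useful to know the corresponding trade-off for perturbations that keep a fast transform, such as weak random masks.

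\appendix
\section{Auxiliary lemmas}
\begin{lemma}[\cite{BLM,Ver}]\label{lem:emp}
(i) If $\mathcal H$ is a class of sets of VC dimension at most $v\ge1$, then for any points $\xi_1,\dots,\xi_m$,
\[
\E_\eps\sup_{H\in\mathcal H}\Big|\sum_k\eps_k\mathbf 1_H(\xi_k)\Big|\lesssim\sqrt{vm}.
\]
(ii) Let $\xi_1,\dots,\xi_m$ be independent, let $\mathcal G$ be a class of bounded real functions, and let $\phi(t,\xi)\in[0,\eta]$ be $1$-Lipschitz in $t$. Write $\phi_g(\xi)=\phi(g(\xi),\xi)$. For $t>0$, with probability at least $1-e^{-2mt^2}$,
\[
\sup_{g\in\mathcal G}\frac1m\sum_k\big(\E\phi_g(\xi_k)-\phi_g(\xi_k)\big)
\le\frac2m\E\sup_{g\in\mathcal G}\sum_k\eps_kg(\xi_k)+\eta t.
\]
\end{lemma}
Part (i) is Dudley's bound. Part (ii) combines symmetrization, contraction and the bounded differences inequality.

\begin{lemma}\label{lem:facts}
(i) \cite{Ver} For $m\ge n$, the singular values of a real standard Gaussian $m\times n$ matrix lie within $\sqrt n+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$.

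(ii) \cite{LV} The one- and two-dimensional marginals of an isotropic log-concave distribution have densities at most $C$. The one-dimensional densities are at least $c$ on $[-c,c]$.

(iii) \cite{ALPT} If $A$ has $m\ge Cn$ independent rows from an isotropic log-concave distribution, then $\|A\|^2\le2m$ with probability at least $1-e^{-c\sqrt n}$.

(iv) \cite{Pat} If $m$ linear equations have a real positive semidefinite solution, they have one of rank $r$ with $r(r+1)/2\le m$.
\end{lemma}

\section{Gradient and Hessian of the loss function}
Let $s_k=\|Z^*a_k\|^2$ and $S=\sum_k\ell_s(s_k,y_k)a_ka_k^*$. Since
\[
\|(Z+tU)^*a_k\|^2=s_k+2t\re(a_k^*UZ^*a_k)+t^2\|U^*a_k\|^2,
\]
every loss of the form \eqref{eq:loss} has $\nabla f(Z)=2SZ$ and
\begin{equation}\label{eq:hess}
\nabla^2f(Z)[U,U]=2\tr(U^*SU)+4\sum_k\ell_{ss}(s_k,y_k)\big(\re(a_k^*UZ^*a_k)\big)^2.
\end{equation}
For \eqref{eq:ell} with $y>0$,
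\[
\ell_s=\frac{s-y}{s+y},\qquad s\ell_{ss}=\frac{2sy}{(s+y)^2}\le\frac12.
\]
For $y=0$ we have $\ell_s=1$ and $\ell_{ss}=0$.

\end{document}
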